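\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\HH}{\mathbf{H}_\infty^2}
\newcommand{\A}{\mathbf{A}}

\begin{document}

\title{Cyclic Vectors over the Infinite-Dimensional Polydisk:\\ A proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} The Periodic Dilation Completeness Problem (PDCP) of Beurling and Wintner amounts to describing the cyclic vectors of the Hardy space $\HH$ in infinitely many variables. Dan and Guo proved that a function in the infinite polydisk algebra of radius $R>1$ is cyclic exactly when it has no zeros in $\D_2^\infty$. We give a short, self-contained proof of their theorem. Its key estimate is one application of the maximum modulus principle to the quotient of a function by its reflection in a circle. No zeros are counted or factored out. An integrated form of the same estimate extends the criterion to a class of unbounded functions, which covers the PDCP for all functions of bounded variation.

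\tableofcontents

\section{Introduction}

In the mid-1940s Wintner \cite{Win} and Beurling \cite{Beu} were led independently to the following question. Given $\psi\in L^2(0,1)$, continued to the real line as an odd function of period $2$, when do the functions $\psi(x),\psi(2x),\cdots$ span a dense subspace of $L^2(0,1)$? This is the periodic dilation completeness problem (PDCP). Its history, and its relation to the Riemann hypothesis, are surveyed in \cite{Ni3}.

The Bohr transform turns the PDCP into a question about power series (see Subsection 2.1). Let $\HH$ be the Hilbert space of series $F=\sum_\alpha c_\alpha\zeta^\alpha$ in the variables $\zeta_1,\zeta_2,\cdots$ with
$$\|F\|^2=\sum_\alpha|c_\alpha|^2<\infty,$$
where $\alpha$ runs over the finitely supported sequences of non-negative integers. Such series define functions on
$$\D_2^\infty=\{\zeta\in l^2:|\zeta_j|<1\ \text{for every}\ j\}.$$
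Write $[F]$ for the closure of $\{pF:p\ \text{a polynomial}\}$, and call $F$ \textit{cyclic} if $[F]=\HH$, or equivalently, if $1\in[F]$. A cyclic vector cannot vanish at any point of $\D_2^\infty$, and one looks for classes of functions in which the converse holds.

Neuwirth, Ginsberg and Newman \cite{NGN} proved the converse for polynomials. By splitting $z\mapsto F(z\zeta)$ into linear factors, one finds that
\begin{equation}\label{NGN}
|F(\zeta)/F(r\zeta)|\leq2^{\deg F},\quad 0<r<1,
\end{equation}
on the polydisk, and it remains to let $r\to1$ (see also \cite[1.4(G)]{Ni3}). Nikolski \cite{Ni1} treated functions of $n$ variables holomorphic near $\cD^n$, with tools from real analytic geometry. Dan and Guo \cite[Theorem 3.1]{DG1} then reached infinitely many variables. They proved the converse in the algebra $\A_{R,\infty}$ of uniform limits of polynomials on the closed infinite polydisk of radius $R>1$. For recent results on other classes, such as products of free polynomials, see \cite{AN,Ni2,Ni3}.

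The only earlier proof of the Dan--Guo theorem that we know is the original one, which has three main steps \cite[Lemma 3.3, Corollary 3.4, Lemma 3.5]{DG1}. First, the zeros of a slice $z\mapsto F(z\zeta)$ are factored out to obtain a weighted norm inequality in $H^2(\D)$, with a constant that depends on their number and position. Next, Rouch\'e's theorem shows that this constant is locally bounded. Finally, compactness of the family of slices makes the inequality uniform, and it is carried over to $\HH$ by integration over finite-dimensional tori and two passages to the limit.

In this paper these three steps are replaced by one use of the maximum modulus principle. It gives (\ref{NGN}) directly, with $2^{\deg F}$ replaced by the maximum of $|F|$ on the polydisk of radius $R$ divided by its minimum on the polydisk of radius $1/R$. The use of slices and of the quotients $F(\zeta)/F(r\zeta)$ is due to \cite{NGN}, and we apply Hurwitz's theorem as in \cite{DG1}. Dividing a function by its reflection in the unit circle is a classical device, familiar from rational inner functions \cite[Chapter 5]{Ru}. The point here is to reflect in the circle of radius $\sqrt r$, which interchanges $1$ and $r$.

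Section 2 fixes the notation and records some elementary facts.

Section 3 contains the proof of the Dan--Guo theorem.

Section 4, which is not needed for that proof, shows that the reflection gives more. If $\sum_{n}|a_n|^2n^\varepsilon<\infty$ for some $\varepsilon>0$, then the dilations of $\sum_n a_n\sin n\pi x$ are complete if and only if its Bohr transform has no zeros in $\D_2^\infty$. In \cite[Corollary 3.7]{DG1} this was obtained under the stronger condition $\sum_n|a_n|n^\varepsilon<\infty$.

\section{Preliminaries}

\subsection{The PDCP and the Bohr transform}

Let $p_1,p_2,\cdots$ be the primes, and put $\alpha(n)=(\alpha_1,\alpha_2,\cdots)$ when $n=\prod_jp_j^{\alpha_j}$. The Bohr transform
$$\psi=\sum_{n=1}^\infty a_n\sqrt2\sin n\pi x\ \longmapsto\ \mathcal{B}\psi=\sum_{n=1}^\infty a_n\zeta^{\alpha(n)}$$
is a unitary map of $L^2(0,1)$ onto $\HH$, and it sends $\psi(kx)$ to $\zeta^{\alpha(k)}\mathcal{B}\psi$. Hence the dilations of $\psi$ are complete exactly when $\mathcal{B}\psi$ is cyclic \cite{HLS,Ni1}.

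\subsection{Some elementary function theory}

The Cauchy--Schwarz inequality gives
$$|F(\lambda)|^2\leq\|F\|^2\prod_{j=1}^\infty(1-|\lambda_j|^2)^{-1},\quad F\in\HH,\ \lambda\in\D_2^\infty.$$
Thus the point evaluations are continuous. Only the zero series is annihilated by all of them, so they span a dense subspace of the dual space. It follows that a bounded sequence in $\HH$ which converges pointwise on $\D_2^\infty$ to an element of $\HH$ converges to it weakly.

Give $\cD^\infty=\cD\times\cD\times\cdots$ the product topology, in which it is compact. Let $\A_{R,\infty}$ be the closure of the polynomials in $C(R\,\cD^\infty)$, and let $\A_\infty=\A_{1,\infty}$. For a function $F$ we write
$$F_r(\zeta)=F(r\zeta),\qquad F_{(n)}(\zeta)=F(\zeta_1,\cdots,\zeta_n,0,0,\cdots).$$
If $F\in\A_{R,\infty}$, then $F_{(n)}$ is holomorphic on $R\,\D^n$, and
\begin{equation}\label{trunc}
F_{(n)}\to F\quad\text{uniformly on}\ R\,\cD^\infty.
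\end{equation}
Indeed, if $p$ is a polynomial with $|F-p|<\varepsilon$, then $|F-F_{(n)}|<2\varepsilon$ as soon as $p_{(n)}=p$.

The monomials are orthonormal for the Haar probability measure $\rho$ of $\T^\infty$, so $\HH$ may be identified with the closure of the polynomials in $L^2(\rho)$. Uniform approximation by polynomials now shows that every $G\in\A_\infty$ defines an element of $\HH$ with the same values on $\D_2^\infty$, and that
\begin{equation}\label{mult}
\|G\|\leq\max_{\cD^\infty}|G|,\qquad G\cdot[F]\subseteq[F]\quad(F\in\HH).
\end{equation}

\section{Cyclic vectors in the algebra $\A_{R,\infty}$}

The aim of this section is a short proof of the following result.

\begin{thm}[Dan--Guo]\label{main}
Let $R>1$. A function $F\in\A_{R,\infty}$ is cyclic in $\HH$ if and only if it has no zeros in $\D_2^\infty$.
\end{thm}

A function holomorphic near $\cD^n$ lies in $\A_{R,\infty}$ for some $R>1$, so Nikolski's theorem is a special case. The proof needs one lemma.

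\begin{lem}\label{reflect}
Let $R>1$, and let $f$ be continuous on $R\,\cD$, holomorphic on $R\,\D$, and without zeros in $\D$. Suppose that $|f|\leq M$ on $R\,\cD$ and $|f|\geq m>0$ on $R^{-1}\cD$. Then
$$\left|\frac{f(1)}{f(r)}\right|\leq\frac Mm,\quad0<r<1.$$
\end{lem}

\begin{proof}
The function $\overline{f(r/\bar z)}$ is holomorphic and has no zeros for $|z|>r$. Hence
\begin{equation}\label{g}
g(z)=\frac{f(z)}{\ \overline{f(r/\bar z)}\ }
\end{equation}
is continuous on the annulus $\sqrt r\leq|z|\leq R$ and holomorphic inside it. On the inner circle $r/\bar z=z$, so $|g|=1\leq M/m$. On the outer circle $|r/\bar z|<1/R$, so $|g|\leq M/m$. By the maximum modulus principle, $|f(1)/f(r)|=|g(1)|\leq M/m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $F$ vanishes at a point of $\D_2^\infty$, then so does every function in $[F]$, and $F$ is not cyclic.

Suppose that $F$ has no zeros in $\D_2^\infty$. For $\zeta\in\cD^\infty$, the slice $f_\zeta(z)=F(z\zeta)$ is continuous on $R\,\cD$ and holomorphic on $R\,\D$. By (\ref{trunc}) it is the uniform limit of the functions $F_{(n)}(z\zeta)$, which have no zeros in $\D$. As $f_\zeta(0)=F(0)\neq0$, Hurwitz's theorem shows that $f_\zeta$ has no zeros in $\D$. By compactness,
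$$m(r)=\min_{r\cD^\infty}|F|>0,\quad0<r<1.$$

The function $1/F_{(n)}(r\zeta)$ is holomorphic on $r^{-1}\D^n$, so its Taylor series converges uniformly on $\cD^n$ and it belongs to $\A_\infty$. Since $m(r)>0$, these functions converge uniformly to $1/F_r$ by (\ref{trunc}). Thus $1/F_r\in\A_\infty$, and $F/F_r\in[F]$ by (\ref{mult}).

Let $M$ be the maximum of $|F|$ on $R\,\cD^\infty$. Lemma \ref{reflect}, applied to $f_\zeta$, gives
\begin{equation}\label{bound}
\left|\frac{F(\zeta)}{F(r\zeta)}\right|\leq\frac{M}{m(1/R)},\quad\zeta\in\cD^\infty,\ 0<r<1.
\end{equation}
So the functions $F/F_r$ are bounded in $\HH$. As $r\to1^-$ they tend to $1$ pointwise on $\D_2^\infty$, and hence weakly. The subspace $[F]$ is weakly closed, so $1\in[F]$.
\end{proof}

\begin{rem}
The proof also gives a rate of convergence. Put
\begin{equation}\label{theta}
\theta=\theta(r)=\frac{\log(1/\sqrt r)}{\log(R/\sqrt r)},
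\end{equation}
and let $C$ be the constant in (\ref{bound}). Hadamard's three circles theorem, applied to (\ref{g}), improves (\ref{bound}) to $|F/F_r|\leq C^{\theta}$. Since $F/F_r$ has constant term $1$,
$$\|F/F_r-1\|^2=\|F/F_r\|^2-1\leq C^{2\theta}-1=O(1-r),\quad r\to1^-.$$
This order is sharp: for $F=1-\zeta_1$ the left side equals $(1-r)/(1+r)$.
\end{rem}

\section{The cyclicity of functions with weighted square-summable coefficients}

The hypothesis of Theorem \ref{main} says that $F_R\in\A_\infty$. In this section we weaken it to $F_R\in\HH$. Write $|\alpha|=\alpha_1+\alpha_2+\cdots$.

\begin{thm}\label{ext}
Suppose that $F=\sum_\alpha c_\alpha\zeta^\alpha$ satisfies $\sum_\alpha|c_\alpha|^2R^{2|\alpha|}<\infty$ for some $R>1$. Then $F$ is cyclic if and only if it has no zeros in $\D_2^\infty$.
\end{thm}

Since $2^{|\alpha(n)|}\leq n$, the choice $R=2^{\varepsilon/2}$ gives the following.

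\begin{cor}\label{sob}
Let $\psi=\sum_{n=1}^\infty a_n\sqrt2\sin n\pi x$, where $\sum_{n=1}^\infty|a_n|^2n^\varepsilon<\infty$ for some $\varepsilon>0$. Then $\{\psi(kx)\}_{k\in\mathbb{N}}$ is complete in $L^2(0,1)$ if and only if $\mathcal{B}\psi$ has no zeros in $\D_2^\infty$.
\end{cor}

The corollary applies to every $\psi$ of bounded variation, because then $a_n=O(1/n)$. In particular it applies to the characteristic functions of intervals in Kozlov's problem, which was studied for rational endpoints in \cite{DG2}.

We use two known results, in which $\|\cdot\|_p$ denotes the norm of $L^p(\rho)$. The first is Weissler's inequality \cite{We}, extended to several variables by Bayart \cite{Ba}: for every $n\in\mathbb{N}$, $R>1$ and $G$ holomorphic near $R\,\cD^n$,
\begin{equation}\label{hyper}
\|G\|_{2R^2}\leq\|G_R\|_2.
\end{equation}
The second is Doob's theorem that a martingale bounded in $L^q$, $1<q<\infty$, converges almost everywhere and in $L^q$. We also need an integrated form of Lemma \ref{reflect}, with constants independent of the dimension.

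\begin{lem}\label{mean}
Let $R>1$, and let $G$ be holomorphic near $R\,\cD^n$ and without zeros in $\D^n$, with $G(0)=1$ and $\|G_R\|_2^2\leq K$. Put $a=2(R-1)/(R+1)$. Then for $0<r<1$, with $\theta$ as in (\ref{theta}),
\begin{itemize}
\item[(1)] $\displaystyle\int|G_r|^{-(1-r)/r}\,\mathrm{d}\rho\leq K$;
\item[(2)] $\displaystyle\int|G/G_r|^{a/\theta}\,\mathrm{d}\rho\leq K$.
\end{itemize}
\end{lem}

\begin{proof}
By Parseval's identity, $1\leq\|G\|_2^2\leq K$. Fix $\zeta\in\T^n$ and put $f(z)=G(z\zeta)$.

(1) Near $\cD$, the function $f$ is the product of a zero-free holomorphic function and finitely many factors $z-w$ with $|w|=1$. Hence $\log|f|$ is the Poisson integral of its values on $\T$. Let $\sigma$ be normalized arc length on $\T$, and let $P_r(w)=(1-r^2)/|w-r|^2$. Since $P_r\leq(1+r)/(1-r)$,
$$\mathrm{d}\nu=\frac{1-r}{2r}\left(\frac{1+r}{1-r}-P_r\right)\mathrm{d}\sigma$$
is a probability measure. From $f(0)=1$ we get
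$$\int_\T\log|f|^2\,\mathrm{d}\nu=-\frac{1-r}{r}\log|f(r)|.$$
By convexity of the exponential,
$$|G(r\zeta)|^{-(1-r)/r}\leq\int_\T|G(w\zeta)|^2\,\mathrm{d}\nu(w).$$
Integrating in $\zeta$ and using the rotation invariance of $\rho$, we obtain (1).

(2) Apply (1) with $r/R$ in place of $r$. Since $R/r-1>R-1$ and $K\geq1$, it gives $\int|G_{r/R}|^{-(R-1)}\,\mathrm{d}\rho\leq K$. As $\frac a2+\frac a{R-1}=1$, H\"older's inequality yields
\begin{equation}\label{outer}
\int|G_R/G_{r/R}|^a\,\mathrm{d}\rho\leq K.
\end{equation}
Now define $g$ by (\ref{g}). The function $\log|g|$ is subharmonic near the annulus $\sqrt r\leq|z|\leq R$ and vanishes on its inner circle. The harmonic measure of the outer circle at the point $1$ has total mass $\theta$. So there is a probability measure $\omega$ on $\T$, depending only on $r$ and $R$, such that
$$\log|g(1)|\leq\theta\int_\T\log|g(Rw)|\,\mathrm{d}\omega(w).$$
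Multiplying by $a/\theta$ and using convexity again, we get
$$\left|\frac{G(\zeta)}{G_r(\zeta)}\right|^{a/\theta}\leq\int_\T|g(Rw)|^a\,\mathrm{d}\omega(w)
=\int_\T\left|\frac{G_R(w\zeta)}{G_{r/R}(w\zeta)}\right|^a\mathrm{d}\omega(w).$$
Integration in $\zeta$ and (\ref{outer}) give (2).
\end{proof}

Under the hypothesis of Theorem \ref{ext} the function $1/F_r$ may be unbounded. We therefore multiply by a small power of it several times, an idea taken from the proof of \cite[Theorem 3.3 (3)]{Ni1} and also used in \cite[Theorem 6.1]{DG1}.

\begin{proof}[\textbf{Proof of Theorem \ref{ext}}]
Necessity is proved as before. Suppose that $F$ has no zeros in $\D_2^\infty$, and normalize so that $F(0)=1$. After decreasing $R$, we may assume that every $F_{(n)}$ is holomorphic near $R\,\cD^n$. Lemma \ref{mean} then applies to every $F_{(n)}$, with $K=\sum_\alpha|c_\alpha|^2R^{2|\alpha|}$.

Put $p=2R^2$ and define $q$ by $\frac1p+\frac1q=\frac12$. Take any $r<1$ so close to $1$ that $a/\theta\geq p$, and then an integer $N$ with $N(1-r)/r\geq q$. On $r^{-1}\D^n$ define
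$$U_n(\zeta)=F_{(n)}(r\zeta)^{-1/N},\qquad U_n(0)=1.$$
Then $U_n\in\A_\infty$ and $(U_{n+1})_{(n)}=U_n$. By the mean value property, $\{U_n\}$ is a martingale on $\T^\infty$, and by Lemma \ref{mean} (1) it is bounded in $L^q(\rho)$. So it converges to a function $U$ almost everywhere and in $L^q(\rho)$. Likewise, $F_{(n)}\to F$ almost everywhere.

By (\ref{hyper}) and Lemma \ref{mean} (2),
\begin{equation}\label{ends}
\|F_{(n)}\|_p\leq K^{1/2},\qquad\|F_{(n)}U_n^N\|_p\leq K^{\theta/a}.
\end{equation}
For $0\leq k\leq N$ we have $|U_n|^k\leq1+|U_n|^N$, so Fatou's lemma gives $FU^k\in L^p(\rho)$. If $k<N$ and $FU^k\in[F]$, then $FU^kU_n\in[F]$ by (\ref{mult}), and $FU^kU_n\to FU^{k+1}$ in $L^2(\rho)$ by H\"older's inequality. By induction, $FU^N\in[F]$.

Each $F_{(n)}U_n^N$ has constant term $1$. Fatou's lemma and (\ref{ends}) therefore give
$$\mathrm{dist}(1,[F])^2\leq\|FU^N-1\|_2^2\leq\liminf_{n\to\infty}\left(\|F_{(n)}U_n^N\|_2^2-1\right)\leq K^{2\theta/a}-1.$$
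Since $\theta\to0$ as $r\to1^-$, we conclude that $1\in[F]$.
\end{proof}

\end{document}
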